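\documentclass[12pt]{article}
\usepackage{amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\finis}{\hfill\rule{3mm}{3mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Moment stability and the fundamental group of a noncompact manifold:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary.}
We give a short proof of X.-M.~Li's theorem that a complete Riemannian manifold
carrying a strongly 1-complete, strongly moment stable h-Brownian system is
simply connected. The recurrence behind the theorem was obtained by Li from the
heat semigroup on 1-forms and an ergodic theorem. Here it comes from one
application of the strong Markov property. The equation need not be symmetric
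or elliptic, and no hypothesis on its semigroup is required.

\medskip
\noindent{\bf Running Title:} Moment Stability and Simple Connectivity.

\section{Introduction}

Our purpose is to give an elementary proof of the vanishing theorem for the
fundamental group due to Li \cite[Theorem 4.1]{Li}. We begin with the notation.

\bigskip
\noindent{\bf A.}
Throughout, $M$ is a connected complete Riemannian manifold with distance $d$,
and $\ell(\sigma)$ is the length of a curve $\sigma$. We study the stochastic
differential equation (SDE)
\begin{equation}\label{sde}
dx_t=\sum_{i=1}^m X^i(x_t)\circ dB^i_t+A(x_t)\,dt,
\end{equation}
with $C^3$ vector fields $X^i$, a $C^2$ vector field $A$ and independent
Brownian motions $B^i$. Write $F_t(x)$ for the solution from $x$, $\xi(x)$ for
its lifetime, $T_xF_t$ for the derivative flow and $P_t$ for the transition
semigroup.

The SDE is {\it strongly 1-complete} if, for every compact smooth curve, the
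solutions starting on the curve can be chosen to exist for all time and to
depend continuously on time and starting point together. In particular there is
then no explosion. The SDE is an {\it h-Brownian system} if its generator is
$\frac12\Delta+\nabla h$ for a smooth function $h$.

\bigskip
\noindent{\bf B.}
We use the following stability condition:

\medskip
\noindent{\bf (S)} {\it For each compact $K\subset M$ there is a time
$t_K\ge 0$ such that}
$$C_K:=\sup_{x\in K}\int_{t_K}^\infty \E|T_xF_t|\,dt<\infty .$$

Li states her theorem with two different stability hypotheses, and each implies
(S). In \cite[\S4]{Li} the hypothesis is
\begin{equation}\label{int}
\int_0^\infty\sup_{x\in K}\E|T_xF_t|\,dt<\infty
\qquad\mbox{for all compact }K,
\end{equation}
and we may take $t_K=0$. In \cite[\S1]{Li} it is {\it strong moment stability}:
$$\limsup_{t\to\infty}\ \sup_{x\in K}\ \frac1t\log\E|T_xF_t|<0
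\qquad\mbox{for all compact }K.$$
Then $\sup_{x\in K}\E|T_xF_t|$ decays exponentially from some time $t_K$ on.

\bigskip
\noindent{\bf C. Main results:}
Li's theorem says that $\pi_1(M)$ is trivial if $M$ carries a strongly
1-complete h-Brownian system which is stable in one of these two senses,
provided that $d(P_tf)=\E\,df(TF_t)$ for smooth compactly supported $f$, or
that $\int_Me^{2h}dx<\infty$. Every case of it is contained in the following.

\bigskip
\noindent{\bf Theorem \ref{main} }
{\it If a complete Riemannian manifold carries a strongly 1-complete SDE
satisfying (S), then it is simply connected.}

\bigskip
The flow shrinks loops. The difficulty is that on a noncompact manifold a loop
could shrink by travelling down a cusp. This is ruled out by:

\bigskip
\noindent{\bf Proposition \ref{rec} }
{\it Under the same hypotheses, for each $o\in M$ there is a compactly supported
1-Lipschitz function $g\ge0$ with $\int_s^{s+1}P_tg(o)\,dt\ge1$ for all large
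$s$.}

\bigskip
The proof of the theorem consists of Lemma \ref{len}, Proposition \ref{rec} and
one paragraph in Section 4. Apart from elementary Riemannian geometry it uses
only the two basic properties of solutions recalled in Section 2A. The
corollaries and remarks play no part in it.

\section{Lengths of curves under the flow}

\noindent{\bf A.}
The first property concerns the choice of a version. The maximal solutions of
(\ref{sde}) can be chosen so that, almost surely, the set
$\{(t,x):t<\xi(x)\}$ is open in $[0,\infty)\times M$, and on it $F_t(x)$ is
$C^1$ in $x$ with derivative $T_xF_t$, both being continuous in $(t,x)$. For
this version, strong 1-completeness means that for each compact smooth curve,
almost surely $\xi=\infty$ at every point of the curve. See \cite{ELbook}, or
\cite[Theorem 2.1]{flow} and the paragraph after it. We always use this version.

The second is the strong Markov property \cite{ELbook}. Suppose there is no
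explosion. If $\Phi$ is a bounded measurable function on the space of continuous
paths, then $u(x)=\E\,\Phi(F_\cdot(x))$ is a Borel function, and for every
bounded stopping time $\tau$
$$\E\,u(F_\tau(o))=\E\,\Phi(F_{\tau+\cdot}(o)),\qquad o\in M.$$

\bigskip
\noindent{\bf B.}
Condition (S) enters only through the following estimate, which is the usual
starting point in this subject, cf.\ \cite{Li}.

\begin{lemma}\label{len}
Assume strong 1-completeness and (S). Let $\sigma:[0,1]\to K$ be a piecewise
smooth curve in a compact set $K$. Almost surely $\{F_t\circ\sigma:t\ge0\}$ is a
homotopy of piecewise $C^1$ curves starting from $\sigma$, and
$$\int_{t_K}^\infty\E\,\ell(F_t\circ\sigma)\,dt\le C_K\,\ell(\sigma).$$
\end{lemma}

\noindent{\bf Proof:}
The first assertion is part A applied to the finitely many smooth pieces of
$\sigma$. By the chain rule
$$\ell(F_t\circ\sigma)\le\int_0^1|T_{\sigma(r)}F_t|\,|\dot\sigma(r)|\,dr.$$
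Take expectations, integrate over $t\ge t_K$ and use Tonelli's theorem. \finis

\section{The recurrence of stable systems}

\noindent{\bf A.}
In \cite[Proposition 3.1]{Li} an h-Brownian system is first shown to have finite
h-volume. That proof uses the essential self-adjointness of the weighted
Laplacian, the heat semigroup on 1-forms, its commutation with $d$, and the
constancy of $L^2$ harmonic functions. Recurrence is then deduced from the
convergence of $P_t$ to equilibrium.

We keep one idea from that argument, which Li takes from Bakry \cite{Bakry}: a
time-integrated gradient bound should be tested on cut-off functions that are
large compared with their Lipschitz constants. The closest earlier form is the
proof of \cite[Theorem 1]{Myers}. In those papers the bound is exploited through
integration by parts against $e^{2h}dx$. We use instead Dynkin's formula
\cite{Dynkin}, that is, the strong Markov property, at the exit time from one
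ball. This needs neither symmetry nor an invariant measure, and it gives
recurrence directly.

\begin{proposition}\label{rec}
Assume strong 1-completeness and (S), and let $o\in M$. There are a compactly
supported 1-Lipschitz function $g\ge0$ and a time $t_0$ such that
\begin{equation}\label{lower}
\int_s^{s+1}\E\,g(F_t(o))\,dt\ge1\qquad\mbox{for all }s\ge t_0.
\end{equation}
\end{proposition}

\noindent{\bf Proof:}
Closed balls in $M$ are compact, by completeness. Let $D$ be the closed unit
ball about $o$, and put $t_0=t_D$, $C=C_D$, $x_t=F_t(o)$ and
$$\tau=1\wedge\inf\{t:d(o,x_t)\ge1\}.$$
Paths are continuous, so $0<\tau\le1$ and $x_\tau\in D$. The functions
$(R-d(o,\cdot))^+$ are 1-Lipschitz, have compact support, and increase to
$+\infty$ with $R$. By monotone convergence one of them, which we call $g$,
satisfies
\begin{equation}\label{choice}
\E\int_{t_0}^{t_0+\tau}g(x_t)\,dt\ge C+1.
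\end{equation}

Fix $s\ge t_0$ and set $u(x)=\E\int_{t_0}^sg(F_t(x))\,dt$. For $x\in D$, a
minimal geodesic $\gamma$ from $o$ to $x$ lies in $D$ and has length at most
$1$. Since $g(F_t(o))-g(F_t(x))\le\ell(F_t\circ\gamma)$, Lemma \ref{len} gives
$$u(o)-u(x)\le C\qquad\mbox{for every }x\in D.$$
Apply this at $x=x_\tau$ and use the strong Markov property:
\begin{eqnarray*}
C\ \ge\ u(o)-\E\,u(x_\tau)
&=&\E\int_{t_0}^{s}g(x_t)\,dt-\E\int_{t_0+\tau}^{s+\tau}g(x_t)\,dt\\
&=&\E\int_{t_0}^{t_0+\tau}g(x_t)\,dt-\E\int_{s}^{s+\tau}g(x_t)\,dt.
\end{eqnarray*}
By (\ref{choice}), $\E\int_s^{s+\tau}g(x_t)\,dt\ge1$. As $\tau\le1$ and $g\ge0$,
this proves (\ref{lower}). \finis

\bigskip
\noindent{\bf B.}
We shall not need finite h-volume, but it is a quick consequence.

\begin{corollary}
Assume strong 1-completeness and (S). Every invariant measure $\mu$ which is
finite on compact sets has finite total mass. For an h-Brownian system this
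gives $\int_Me^{2h}dx<\infty$.
\end{corollary}

\noindent{\bf Proof:}
Take $o$ and $g$ as above, and join $o$ to a given point $x$ by a smooth curve
$\gamma$. Then $P_tg(x)\ge P_tg(o)-\E\,\ell(F_t\circ\gamma)$. So by
(\ref{lower}) and Lemma \ref{len},
$$\liminf_{s\to\infty}\int_s^{s+1}P_tg(x)\,dt\ge1 .$$
Fatou's lemma and invariance give $\mu(M)\le\int g\,d\mu<\infty$. Finally,
$e^{2h}dx$ is invariant for a nonexplosive h-Brownian motion. \finis

\section{Vanishing of the fundamental group}

The idea of shrinking a loop by the flow is due to Elworthy, for compact
manifolds; see \cite{ELflow} and Elworthy and Rosenberg
\cite[Corollary 1B.1]{ER}. Li \cite{thesis,Li} treated noncompact manifolds by
catching the shrunken loop in a compact set, where the injectivity radius is
bounded below. She also observed that recurrence is all that this step requires.
Antoniouk and Maksymenko \cite{AM} follow the same line with a view to higher
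homotopy groups, but they take the recurrence as a hypothesis. We use Li's
localisation, with Proposition \ref{rec} supplying the recurrence.

\begin{theorem}\label{main}
Let $M$ be a connected complete Riemannian manifold. If there is a strongly
1-complete SDE (\ref{sde}) on $M$ satisfying (S), then $\pi_1(M)=\{0\}$.
\end{theorem}

\noindent{\bf Proof:}
Suppose $\sigma$ is a noncontractible loop, which we may take to be piecewise
smooth. Let $o=\sigma(0)$ and let $g$ be given by Proposition \ref{rec}. Choose
$a>0$ smaller than the injectivity radius at every point of the compact support
of $g$. A loop of length less than $a$ based in this support stays in a normal
ball, and so is contractible. Almost surely each $F_t\circ\sigma$ is a loop
based at $F_t(o)$ and freely homotopic to $\sigma$. It therefore has length at
least $a$ whenever $g(F_t(o))>0$, which gives
$$a\,g(F_t(o))\le|g|_\infty\,\ell(F_t\circ\sigma).$$
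By (\ref{lower}), for all $s\ge t_0$,
$$a\le|g|_\infty\int_s^{s+1}\E\,\ell(F_t\circ\sigma)\,dt.$$
The right hand side tends to $0$ as $s\to\infty$ by Lemma \ref{len}, a
contradiction. \finis

\bigskip
As an application, the criterion of \cite[Corollary 4.2]{Li} in terms of the
coefficients holds for every nonexplosive system. For $0\ne v\in T_xM$ put
\begin{eqnarray*}
H_1(v,v)&=&2\langle\nabla A(v),v\rangle
+\sum_i\Big(\langle\nabla^2X^i(X^i,v),v\rangle
+\langle\nabla X^i(\nabla X^i(v)),v\rangle\Big)\\
&&+\sum_i\Big(|\nabla X^i(v)|^2-|v|^{-2}\langle\nabla X^i(v),v\rangle^2\Big).
\end{eqnarray*}

\begin{corollary}
If (\ref{sde}) does not explode and $H_1(v,v)\le-c|v|^2$ for a constant $c>0$
and all $v\ne0$, then $\pi_1(M)=\{0\}$.
\end{corollary}

\noindent{\bf Proof:}
By \cite[Theorem 5.3]{flow}, a nonexplosive SDE on a complete manifold is
strongly 1-complete when $H_1(v,v)/|v|^2$ is bounded above. For
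$v_t=T_xF_t(v_0)$, It\^o's formula \cite[\S5]{flow} shows that $|v_t|$ has drift
$\frac12|v_t|^{-1}H_1(v_t,v_t)$. Thus $e^{ct/2}|v_t|$ is a nonnegative local
supermartingale, and $\E|v_t|\le e^{-ct/2}|v_0|$. Summing over an orthonormal
basis gives $\E|T_xF_t|\le(\dim M)\,e^{-ct/2}$, so (S) holds. \finis

\bigskip
\noindent{\bf Remarks:}

\noindent
1) The metric must be complete. The equation $\dot x=-x$ on the flat punctured
plane has a global flow with $|T_xF_t|=e^{-t}$.

\medskip\noindent
2) For general systems, (S) cannot be weakened to
$\sup_{x\in K}\E|T_xF_t|=O(1/t)$. Give $\R\times S^1$ the complete metric
$dr^2+e^{-2r}d\theta^2$, and take $X^i=0$ and $A=(1+e^r)^{-1}\partial_r$. Then
$r_t+e^{r_t}=r_0+e^{r_0}+t$. The singular values of $TF_t$ are
$(1+e^{r_0})/(1+e^{r_t})$ and $e^{r_0-r_t}$, and both are $O(1/t)$ uniformly on
compact sets.

\medskip\noindent
3) The conclusion cannot be strengthened to contractibility. The gradient
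Brownian system on the round sphere $S^2$ is strongly moment stable
\cite[\S4C]{ER}, and $\pi_2(S^2)\ne0$. So the contractibility statement in the
arXiv version of \cite{AM} needs a stronger hypothesis than (\ref{int}). Nothing
from that paper is used here.

\end{document}
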